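# Universal Planar Linkages from a Single Grid

Claude

*Autonomous unpublished manuscript*

A *linkage* $\mathcal L$ is a finite graph whose edges have positive lengths and some of whose vertices are fixed at prescribed points of $\mathbb C$. A *realization* is a map $\varphi$ from the vertices to $\mathbb C$ which respects the fixed points and makes $|\varphi(v)-\varphi(w)|$ equal to the length of $vw$ for every edge $vw$. The realizations form the *configuration space* $\mathcal C(\mathcal L)$. Picture the edges as hinged rods which may pass through one another.

In 1876 Kempe [Ke] proposed a way to draw any plane algebraic curve with a linkage, but his mechanisms have realizations he did not intend. Thurston later lectured on universality of configuration spaces, and complete proofs were given by Kapovich and Millson [KM] and by King [Ki]. We give a short, self-contained proof of all five theorems of [Ki], beginning with these two.

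**Theorem 1** (Kapovich–Millson). *For every compact real algebraic set $X\subset\mathbb R^n$ there are a linkage $\mathcal L$ and a polynomial map $\mathcal C(\mathcal L)\to X$ which is an analytically trivial covering.*

**Theorem 2** (Thurston, Kapovich–Millson). *For every polynomial map $\alpha\colon[a,b]\to\mathbb C$, some vertex of some linkage has $\alpha([a,b])$ as its set of possible positions.*

Our terms are the following. A function on a subset of Euclidean space is *regular* if it is a quotient of polynomials in the real coordinates whose denominator has no zero on the set. It is *analytic* if it extends to a real analytic function on a neighborhood. An *isomorphism* is a bijection which is regular in both directions, and an *analytic isomorphism* is one which is analytic in both directions. A map $Y\to X$ is an *analytically trivial covering* if $Y$ is a finite disjoint union of closed sets, the *sheets*, each carried onto $X$ by an analytic isomorphism. We write $T$ for the unit circle in $\mathbb C$.

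The proofs in [KM] and [Ki] compute with points of the plane, using translators, pantographs, inversors and straight line mechanisms. Each device works only on a limited domain, where its realizations must be counted, and the domains must be matched when devices are composed. Jordan and Steiner [JS] proved a weaker statement by elementary means. Abbott, Barton and Demaine [A] returned to Kempe's simpler plan and repaired it by bracing his antiparallelograms, and Power [P] gave further elementary proofs for curves.

We also follow Kempe in expanding a polynomial trigonometrically and producing its terms by reflections. But we analyze only one linkage, a grid, and we enforce reflection by equations that have exactly one solution for every input (Lemma 4.2). So the intermediate steps have no domains, singular positions or extra sheets. The covering in Theorem 1 comes entirely from the substitution $x=2R\sin2\theta$, and it has $4^n$ sheets whatever the equations of $X$ may be.

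## Cabled Linkages

In a *cabled linkage* some edges are declared to be cables. For a cable $vw$ we ask only that $|\varphi(v)-\varphi(w)|$ be at most its length. A linkage without cables is *classical*, and Theorems 1 and 2 refer to classical linkages. A *quasialgebraic set* is a subset of $\mathbb R^n$ given by finitely many polynomial conditions $P=0$ or $P\ge0$.

**Theorem 3** (King). *For every compact quasialgebraic set $X\subset\mathbb R^n$ there are a cabled linkage $\mathcal L$ and a polynomial map $\mathcal C(\mathcal L)\to X$ which is an analytic isomorphism.*

**Corollary 3.1** (King). *A space is analytically isomorphic to the configuration space of a cabled linkage if and only if it is analytically isomorphic to $X\times\mathbb R^{2k}$ for some compact quasialgebraic $X$ and some $k\ge0$.*

To *tether* a vertex $v$ to a point $c$, we join it by a rod or cable of length $\rho>0$ to a new vertex fixed at $c$. Forgetting the new vertex, this cuts the configuration space down by the condition $|\varphi(v)-c|=\rho$ or $|\varphi(v)-c|\le\rho$. The use of cable tethers to impose inequalities and to select a sheet is taken from [Ki].

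## The Grid Linkage

A *system* in unknowns $u_1,\dots,u_N\in T$ is a finite list of equations

$$|a_1u_1+\dots+a_Nu_N-c|=\rho,\qquad a_j\in\mathbb R,\quad c\in\mathbb C,\quad\rho>0. \tag{1}$$

Every system is modeled by an $N$-dimensional version of the rigidified parallelogram of [KM].

**Lemma 3.2.** *Given a system, let $S\subset\mathbb R$ be any finite set containing $0,1,2$ and all its coefficients $a_j$. There is a classical linkage, whose vertices are the points of $S^N$ together with some fixed vertices, and whose realizations are exactly the maps*

$$\varphi(a)=a_1u_1+\dots+a_Nu_N\qquad(a\in S^N) \tag{2}$$

*with $u$ a solution of the system.*

**Proof:** Whenever two points of $S^N$ differ in exactly one coordinate, join them by a rod whose length is their distance. Fix the origin at $0$. For every $u\in T^N$, formula (2) is a realization of this grid.

Conversely, a realization $\varphi$ preserves distances along each line of the grid, so it is affine in each coordinate separately. Its slope in the $j$-th direction is

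$$u_j(a)=\varphi(a|_{a_j=1})-\varphi(a|_{a_j=0})\in T.$$

This is again affine in each coordinate separately. Each coordinate takes at least three values, and a line meets $T$ in at most two points, so $u_j$ is constant. Moving from the origin to $a$ one coordinate at a time gives (2).

Finally, for each equation (1), tether the vertex $(a_1,\dots,a_N)$ to $c$ by a rod of length $\rho$. ∎

## Functional Linkages

Theorems 1, 2 and 3 will follow from a linkage which evaluates polynomials.

**Theorem 4.** *Let $F=(F_1,\dots,F_m)\colon\mathbb R^n\to\mathbb C^m$ be a polynomial map, let $R>0$, and put $Q=[-R,R]^n$. There are a classical linkage $\mathcal L$, vertices $v_1,\dots,v_m$, and a polynomial map $x$ from $\mathcal C(\mathcal L)$ onto $2Q=[-2R,2R]^n$ such that:*

1. *$\varphi(v_k)=F_k(x(\varphi))$ for every realization $\varphi$ and every $k$.*
2. *The restriction $x^{-1}(Q)\to Q$ is an analytically trivial covering with $4^n$ sheets.*
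3. *Adding $n$ cable tethers gives a linkage $\mathcal L'$ for which $x\colon\mathcal C(\mathcal L')\to Q$ is an analytic isomorphism.*

This contains Theorems 4 and 5 of [Ki]. Given a real polynomial map on $\mathbb C^d=\mathbb R^{2d}$ and a compact set $U\subset\mathbb C^d$, choose $Q\supset U$, and let $F$ list the $d$ complex coordinates followed by the components of the map. Use the first $d$ vertices $v_k$ as inputs and the others as outputs. In King's terminology, $\mathcal L$ is then functional and $\mathcal L'$ strongly functional, with restricted domain $U$.

## Deducing Theorems 1, 2, and 3

For Theorems 1 and 3, let $X$ be defined by real polynomials $F_1,\dots,F_m$, each required to be zero or to be nonnegative. Apply Theorem 4 with $Q\supset X$, and choose $M$ greater than every $|F_k|$ on $2Q$. In every realization

$$|\varphi(v_k)-M|=M-F_k(x(\varphi)).$$

So a tether of length $M$ from $v_k$ to the point $M$ imposes $F_k=0$ if it is a rod, and $F_k\ge0$ if it is a cable. These tethers cut the configuration space down to $x^{-1}(X)$. For algebraic $X$ they are all rods, and attaching them to $\mathcal L$ proves Theorem 1. For quasialgebraic $X$, attaching them to $\mathcal L'$ proves Theorem 3.

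For Theorem 2 we may assume $a<b$. Take $n=m=1$, $R=(b-a)/4$ and $F(t)=\alpha(t+(a+b)/2)$. The positions of $v_1$ make up $F(2Q)=\alpha([a,b])$.

For Corollary 3.1, adding $k$ isolated vertices to the linkage of Theorem 3 gives $X\times\mathbb R^{2k}$. Conversely, given a cabled linkage, fix one vertex in each component that has no fixed vertex. This removes one factor $\mathbb R^2$ of translations for each such component, and leaves a closed and bounded quasialgebraic set.

## Building Polynomials from Reflections

We turn to Theorem 4. Call a system in $u_1,\dots,u_N$ a *program* if every $(u_1,\dots,u_n)\in T^n$ extends to exactly one solution, and this solution is a regular function of $(u_1,\dots,u_n)$. Call a function $T^n\to T$ *computable* if it is the value of one of the unknowns of some program.

The coordinates $u_1,\dots,u_n$ are computable. So is each constant $c\in T$, being the only solution in $T$ of $|u-2c|=1$. Any finitely many computable functions occur in a single program, since we can unite their programs, sharing the first $n$ unknowns and keeping the others separate.

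The only operation we need is the reflection of one unit vector in another. The next section proves that it is available.

**Lemma 4.1.** *If $e$ and $f$ are computable, so is $e^2/f$.*

**Proof of Theorem 4:** By Lemma 4.1, the operations $f\mapsto1/f$ and $f\mapsto u_j^2/f$ preserve computability. Their two compositions multiply $f$ by $u_j^{2}$ and by $u_j^{-2}$. Hence every monomial

$$c\,u_1^{2k_1}\cdots u_n^{2k_n},\qquad c\in T,\quad k_j\in\mathbb Z,$$

is computable. Put

$$x_j=2R\operatorname{Im}(u_j^2)=-iR\,(u_j^2-u_j^{-2}).$$

Then each $F_k(x)$ is a linear combination of such monomials with real coefficients. Choose one program containing all the monomials that occur, and apply Lemma 3.2, including these real coefficients in $S$.

In the resulting linkage $\mathcal L$, formula (2) shows that each $F_k(x)$ is the position of a vertex $v_k$, and that each $u_j$ is the position of a vertex $w_j$. Since the system is a program, reading off the positions of $w_1,\dots,w_n$ is an isomorphism $\mathcal C(\mathcal L)\to T^n$. Thus $x$ is a polynomial map onto $2Q$, and part 1 holds.

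If $u_j=\exp(i\theta)$, then $x_j=2R\sin2\theta$. So $|x_j|\le R$ holds on four disjoint closed arcs, namely where $\theta$ is within $\pi/12$ of a multiple of $\pi/2$. On these arcs $\cos2\theta\ne0$, and each is mapped onto $[-R,R]$ by an analytic isomorphism. Taking products gives part 2.

For part 3, tether each of $w_1,\dots,w_n$ to the point $1$ by a cable of length $|\exp(i\pi/12)-1|$. This keeps exactly the arc $|\theta|\le\pi/12$ in each coordinate. ∎

## How to keep an antiparallelogram crossed

For $p\in\mathbb C$ with $|p|\ne0,1$, put

$$\sigma_p(z)=\frac{p-z}{1-\bar pz}.$$

This is an involution of $T$. Indeed $|1-\bar pz|=|p-z|\neq0$ on $T$, and $w=\sigma_p(z)$ is equivalent to the symmetric equation $z+w=p+\bar pzw$. For $z,w\in T$ we have

$$|z+w-p|^2-|p|^2=(\bar z+\bar w)(z+w-p-\bar pzw),$$

and therefore

$$|z+w-p|=|p|\quad\Longleftrightarrow\quad w=\sigma_p(z)\ \text{ or }\ w=-z. \tag{3}$$

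These are the two familiar shapes of the quadrilateral $0,\ z,\ p-w,\ p$: the antiparallelogram, which Kempe wanted, and the parallelogram, which he did not. We will exclude the second by imposing (3) on all six pairs among four unknowns.

Let $e\in T$ and let $(p,q,r)$ be one of the triples

$$\Bigl(2e,\ \tfrac{1+i}{2}\,e,\ \tfrac{1+3i}{2}\,e\Bigr),\qquad\Bigl(\tfrac12e,\ (2+2i)e,\ \tfrac{4-3i}{2}\,e\Bigr). \tag{4}$$

No entry has modulus $0$ or $1$, and each triple has an entry of modulus less than $1$. Both triples satisfy $\bar pq=1+i$ and $r=i(p-q)$, so

$$\sigma_p(\sigma_q(z))=\frac{p-q+(1-p\bar q)z}{1-\bar pq+(\bar p-\bar q)z}=\frac{-ir+iz}{-i+i\bar rz}=\sigma_r(z).$$

Two involutions whose product is an involution commute. Hence $G=\{1,\sigma_p,\sigma_q,\sigma_r\}$ is a Klein four-group. (It is the classical group attached to a triangle $pqr$ which is self-polar for the circle.)

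**Lemma 4.2.** *Four points $z_g\in T$, indexed by $g\in G$, satisfy the six equations*

$$|z_g+z_h-s|=|s|,\qquad\text{where } g\ne h,\quad gh=\sigma_s,\quad s\in\{p,q,r\}, \tag{5}$$

*if and only if $z_g=g(z_1)$ for all $g$.*

**Proof:** Write $g\sim h$ if $g(z_g)=h(z_h)$. This is an equivalence relation, and it has a single class exactly when $z_g=g(z_1)$ for all $g$. By (3), the equation for the pair $g,h$ says that $g\sim h$ or $z_g=-z_h$. So a single class gives a solution.

Suppose some solution has more than one class. Let $A$ be a class and $B$ its complement. Then $z_g=-z_h$ for all $g\in A$ and $h\in B$. So the points indexed by $A$ all equal one point $z$, and those indexed by $B$ all equal $-z$. For a pair inside $A$, equation (5) reads $|2z-s|=|s|$, that is, $\operatorname{Re}(z\bar s)=1$. For a pair inside $B$ it reads $\operatorname{Re}(z\bar s)=-1$.

If $A$ and $B$ have two elements each, these two pairs have the same $s$, a contradiction. Otherwise one of $A,B$ has three elements, and its three pairs use all of $p,q,r$. One of these has $|s|<1$, and then $\operatorname{Re}(z\bar s)=\pm1$ is impossible. ∎

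**Proof of Lemma 4.1:** Assume first that $ie$ is computable as well. Take a program containing $e$, $ie$ and $f$, and choose either triple in (4). Each entry $s$ is a fixed real linear combination of $e$ and $ie$, and $|s|$ is a positive constant. So the equations (5) have the form (1). Adjoin them to the program, with $z_1=f$ and with the other three $z_g$ as new unknowns. By Lemma 4.2 the new unknowns have the unique values $g(f)$, which are regular functions, so we again have a program.

Thus $f\mapsto\sigma_{2e}(f)$ and $f\mapsto\sigma_{e/2}(f)$ both preserve computability. Now

$$\sigma_{e/2}(w)\cdot\sigma_{2e}(w)=\frac{e(e-2w)}{2e-w}\cdot\frac{e(2e-w)}{e-2w}=e^2 .$$

Putting $w=\sigma_{2e}(f)$ shows that $e^2/f=\sigma_{e/2}(\sigma_{2e}(f))$ is computable.

It remains to remove the assumption on $ie$. It holds when $e$ is constant, so $f\mapsto c/f$ preserves computability for every constant $c\in T$. Hence for any computable $e$, the function $ie=i/(1/e)$ is computable too. ∎

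This completes the proofs of Theorems 1–4.

## Further Comments

Nothing above depends on this section. The grid is wasteful in rods and full of crossings. For economical linkages see [A], and for linkages without crossings see [AD].

Kourganoff [Ko, Chapter 1, question 3] asks whether a compact manifold can be obtained as a configuration space in exactly one copy, and notes that this is open in the Euclidean plane. With only two fixed vertices, reflection in the line through them is an obstruction [KM]. With fixed vertices unrestricted, as they are here and in [Ki] and [Ko], our method gives a positive answer. We know of no earlier one.

**Theorem 5.** *Every compact real algebraic set $X$ is isomorphic to the configuration space of a classical linkage.*

The map to $X$ is now regular, and we do not claim it is polynomial. By the Nash–Tognoli theorem every closed smooth manifold is diffeomorphic to a compact nonsingular real algebraic set [AK], and so to a configuration space.

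**Proof:** We first show that products of computable functions are computable. On $T^3$, with coordinates $u,v,w$, Lemma 4.1 and its proof show that both sides of each of the equations

$$w^2=u^2v^2,\qquad\sigma_{pu}(w)^2=u^2\sigma_p(v)^2\quad(p=2,\ 2i)$$

are computable. We can impose these equations, since unit numbers $f,f'$ are equal exactly when $|f+f'|=2$.

Put $t=w/u$. As $\sigma_{pu}(w)=u\,\sigma_p(t)$, the equations say that $t^2=v^2$ and $\sigma_p(t)^2=\sigma_p(v)^2$. They hold if $t=v$. If $t\ne v$, they force $t=-v$ and, as $\sigma_p$ is injective, $\sigma_p(-v)=-\sigma_p(v)$. Clearing denominators gives $v^2=p/\bar p$, which cannot hold for both values of $p$. So the equations say exactly that $w=uv$, and we may substitute any two computable functions for $u$ and $v$.

It follows that all monomials are computable, whatever the parity of their exponents. As in the proof of Theorem 4, any finitely many polynomial functions on a torus are then positions of vertices in a classical linkage whose configuration space is isomorphic to that torus. Tethering them with rods, as for Theorem 1, realizes any algebraic subset of the torus. It remains to show that $X$ is isomorphic to such a subset.

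We may assume $X$ is nonempty. By [AK, Corollary 2.5.14], every compact real algebraic set is isomorphic to an algebraic subset of some $\mathbb R^n$ which is Zariski closed in $\mathbb{RP}^n$. So we may assume that the cone $K=\{\lambda(1,x):\lambda\in\mathbb R,\ x\in X\}$ is algebraic. After a translation, all coordinates are also positive on $X$. Put $x_0=1$ and map $X$ to a torus by the regular functions

$$u_{jk}=\frac{x_j+ix_k}{x_j-ix_k},\qquad0\le j<k\le n.$$

For any point $u$ of this torus, consider the conditions $y_j+iy_k=u_{jk}(y_j-iy_k)$ on $y\in\mathbb R^{n+1}$, and write them as $A(u)y=0$ with $A(u)$ a real matrix. Each condition confines $(y_j,y_k)$ to a line. A subspace of dimension two projects onto some coordinate plane, so $\dim\ker A\le1$. The point $u$ is the image of $x\in X$ exactly when $\ker A$ is spanned by $(1,x)$.

Let $B=A^{\mathsf T}A$, which has the same kernel as $A$. If $\det B=0$ and $y$ spans the kernel, the adjugate of $B$ is a nonzero multiple of $yy^{\mathsf T}$. So the image of $X$ is the algebraic set on which $\det B=0$ and all columns of $\operatorname{adj}B$ lie in $K$. On this set the inverse map is the regular map $x_j=(\operatorname{adj}B)_{j0}/(\operatorname{adj}B)_{00}$. ∎

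&nbsp;

[A] T. G. Abbott, Generalizations of Kempe's universality theorem, Master's thesis, MIT (2008). Joint work with R. W. Barton and E. D. Demaine.

[AD] Z. Abel, E. D. Demaine, M. L. Demaine, S. Eisenstat, J. Lynch and T. B. Schardl, Who needs crossings?: Noncrossing linkages are universal, and deciding (global) rigidity is hard, arXiv:2510.17737.

[AK] S. Akbulut and H. King, Topology of Real Algebraic Sets, MSRI Publ. 25, Springer-Verlag (1992).

[JS] D. Jordan and M. Steiner, Configuration spaces of mechanical linkages, Discrete Comput. Geom. 22 (1999), pp. 297–315.

[Ke] A. B. Kempe, On a general method of describing plane curves of the $n$th degree by linkwork, Proc. London Math. Soc. 7 (1876), pp. 213–216.

[Ki] H. C. King, Planar linkages and algebraic sets, Turkish J. Math. 23 (1999), pp. 33–56. Theorem numbers refer to arXiv:math/9807023.

[KM] M. Kapovich and J. J. Millson, Universality theorems for configuration spaces of planar linkages, Topology 41 (2002), pp. 1051–1107.

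[Ko] M. Kourganoff, Universality theorems for linkages in homogeneous surfaces, Geom. Dedicata 185 (2016), pp. 35–85; arXiv:1407.6815.

[P] S. C. Power, Elementary proofs of Kempe universality, arXiv:1511.09002.
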